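\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oeq}{\sim_{\mathrm{oeq}}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\st}[1]{\par\medskip\noindent\textbf{#1: }}
\newcommand{\pf}{\par\medskip\noindent\textsl{Proof: }}
\newcommand{\eop}{$\quad\square$\par\medskip}

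\begin{document}
\title{Generalised orbifolds: central charge and field of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An orbifold equivalence describes the matrix factorisations of one Landau-Ginzburg potential as modules over a separable Frobenius algebra attached to another. It can exist only if the central charges agree. We drop the requirement that the algebra be symmetric, and determine all pairs of potentials with different central charges that are related in this way. A potential $V$ with algebraic coefficients is a generalised orbifold of $W$ if and only if $\hat c(V)<\hat c(W)$ or the two are orbifold equivalent. For complex coefficients there is one more condition, a system of linear equations in the Jacobi rings. An analogue of Belyi's theorem follows: a potential can be defined over $\overline{\Q}$ exactly when it is a generalised orbifold of a Fermat potential. We also show that every smooth and proper dg category defined over a number field is such an orbifold.
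\end{abstract}

\tableofcontents

\section{Introduction}

The orbifold of a two-dimensional field theory by a finite group can be built from a single defect, which carries the structure of a separable Frobenius algebra. The construction makes sense for any such algebra \cite{FFRS,CR}. For topological Landau-Ginzburg models it raises a concrete question: given potentials $V$ and $W$, is the $V$-model a generalised orbifold of the $W$-model? If so, we write $V\preceq W$, and there is an equivalence of categories
\begin{equation}\label{modA}
\mathrm{hmf}(V)\;\simeq\;\mathrm{mod}(A)
\end{equation}
where $A$ is a separable Frobenius algebra in the category of defects from $W$ to itself.

The main source of examples has been orbifold equivalence, written $V\oeq W$. This is the existence of a graded defect with non-zero quantum dimensions; it yields a symmetric algebra $A$, and it forces the central charges to be equal. Recknagel and Weinreb \cite{RW} constructed new examples by a computer search. They asked for a criterion that can be read off from the potentials, and in particular how much the central charge alone decides.

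The aim of this paper is to give such a criterion for the relation $\preceq$, in which $A$ need not be symmetric. We assume throughout that the total number of variables is even, which can be arranged by adding a square. For a derivation $\delta$ of the field $\C$, let $\delta V$ be the polynomial obtained by applying $\delta$ to the coefficients of $V$. Our main result, Theorem 4.1, reads as follows.
\begin{itemize}
\item If $\hat c(V)>\hat c(W)$, then $V\not\preceq W$.
\item If $\hat c(V)=\hat c(W)$, then $V\preceq W$ if and only if $V\oeq W$.
\item If $\hat c(V)<\hat c(W)$, then $V\preceq W$ if and only if there is a $\C$-linear map $\lambda:\Jac(W)\to\Jac(V)$ between the Jacobi rings with
\begin{equation}\label{lam}
\lambda(1)=1\ ,\qquad \lambda(\delta W\cdot g)=\delta V\cdot\lambda(g)\quad\text{for all }\delta\text{ and }g\ .
\end{equation}
\end{itemize}
Condition (\ref{lam}) can always be met if $V$ has algebraic coefficients. So of any two potentials over $\overline\Q$ with different central charges, exactly one is a generalised orbifold of the other. No relation between their weights or monomials is needed.

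We do not obtain a complete criterion for orbifold equivalence itself. At equal central charge we show that (\ref{lam}) remains necessary. This confirms the expectation of \cite{RW} that equality of central charges is not sufficient.

Section 2 translates $V\preceq W$ into a property of a single matrix factorisation. Section 3 contains the main work: there we obtain the required factorisations from algebraic K-theory, without writing down any matrices. Section 4 proves the criterion, derives the analogue of Belyi's theorem, and extends the existence statement to dg categories.

\medskip
Let us recall the basic notions. A \textsl{potential} is a polynomial $f\in\C[z_1,\ldots,z_N]$ without linear terms which is quasi-homogeneous of weight 2 for rational weights $|z_i|>0$, and whose Jacobi ring $\Jac(f)=\C[z]/(\partial_1f,\ldots,\partial_Nf)$ is finite-dimensional. Its \textsl{central charge} is
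\[
\hat c(f)=\sum_i(1-|z_i|)\ .
\]
The socle of the graded local ring $\Jac(f)$ is spanned by the Hessian determinant $\Hess(f)$, of weight $2\hat c(f)$. The residue $\langle g\rangle_f=\mathrm{res}_z[\,g/\partial_1f\cdots\partial_Nf\,]$ vanishes in all other weights, and $\langle gg'\rangle_f$ is a non-degenerate pairing.

A \textsl{matrix factorisation} of $f$ is an odd endomorphism $Q$ of a $\Z_2$-graded free $\C[z]$-module of finite rank with $Q^2=f$. It is \textsl{graded} if the module carries a weight grading for which $Q$ has weight 1. A \textsl{boson} of $Q$ is an even endomorphism commuting with $Q$, taken up to homotopy. We write $\mathrm{hmf}(f)$ for the idempotent completion of the homotopy category.

Let $N$ be even. The \textsl{boundary-bulk map} and the \textsl{Chern character} are
\begin{equation}\label{tau}
\tau_Q(\psi)=\mathrm{str}(\psi\,\partial_1Q\cdots\partial_NQ)\in\Jac(f)\ ,\qquad \ch(Q)=\tau_Q(1)\ .
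\end{equation}
Both are invariant under homotopy equivalence \cite{PV}. The Kapustin-Li pairing $\langle\tau_Q(\psi\psi')\rangle_f$ on the finite-dimensional algebra of bosons is non-degenerate \cite{Mu}.

A \textsl{defect} between $V(x)$ and $W(y)$ is a matrix factorisation of $V-W$. Defects and their direct summands are the 1-morphisms of a bicategory $\mathcal{LG}$. Composition is the fusion product $\star$, and the identity defect $I_V$ has $\End(I_V)=\Jac(V)$; see \cite{CM}.

\section{Generalised orbifolds}

\subsection{Definition and general properties}

Let $V(x_1,\ldots,x_n)$ and $W(y_1,\ldots,y_m)$ be potentials with $n+m$ even. Then $\Jac(V-W)=\Jac(V)\otimes\Jac(W)$. For a boson $\psi$ of a defect $Q$, taking the residue in one set of variables gives the \textsl{quantum traces}
\begin{equation}\label{qtr}
\tr_V(\psi)=\pm\langle\tau_Q(\psi)\rangle_W\in\Jac(V)\ ,\qquad
\tr_W(\psi)=\pm\langle\tau_Q(\psi)\rangle_V\in\Jac(W)\ .
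\end{equation}
The signs depend only on $n,m$ and will not matter. For $\psi=1$ these are the two quantum dimensions, and $V\oeq W$ means that both are invertible for some graded $Q$.

By \cite{CM}, $Q$ has a two-sided adjoint $Q^\dagger$. The counit $\mathrm{ev}:Q\star Q^\dagger\to I_V$ of one adjunction and the unit $\mathrm{coev}:I_V\to Q\star Q^\dagger$ of the other satisfy
\begin{equation}\label{loop}
\mathrm{ev}\circ(\psi\star1)\circ\mathrm{coev}=\tr_V(\psi)\ .
\end{equation}
As in \cite{CR}, a Frobenius algebra is called separable if its comultiplication is a section of its multiplication.

\st{Definition 2.1} $V$ is a \textsl{generalised orbifold} of $W$, written $V\preceq W$, if there are a separable Frobenius algebra $A\in\mathcal{LG}(W,W)$, a right $A$-module $X$ and a left $A$-module $X'$ such that $X\star_AX'\cong I_V$, and $X'\star X\cong A$ as bimodules.

\medskip
This says that $(V,I_V)$ and $(W,A)$ are equivalent objects in the equivariant completion of $\mathcal{LG}$ introduced in \cite{CR}. Fusion with $X'$ then gives the equivalence (\ref{modA}).

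\st{Proposition 2.2} The following are equivalent:
\begin{itemize}
\item[(a)] $V\preceq W$.
\item[(b)] $I_V$ is a direct summand of $Q\star Q'$, where $Q$ factorises $V-W$ and $Q'$ factorises $W-V$.
\item[(c)] There is a factorisation $Q$ of $V-W$ on which multiplication by $\Hess(V)$ is not null-homotopic.
\item[(d)] There is a factorisation $Q$ of $V-W$ with an invertible boson $\psi$ such that $\tr_V(\psi)=1$.
\end{itemize}

\pf (a)$\Rightarrow$(b): Since $A$ is separable, $X\star_AX'$ is a summand of $X\star X'$.

(b)$\Rightarrow$(c): $\Hess(V)(x)$ acts non-trivially on $I_V$, hence on $Q\star Q'$. There it acts through $Q$.

(c)$\Rightarrow$(d): The Kapustin-Li pairing is non-degenerate, so there is a boson $\psi$ with
\[
0\neq\langle\Hess(V)\,\tau_Q(\psi)\rangle_{V-W}=\pm\langle\Hess(V)\tr_V(\psi)\rangle_V\ .
\]
As $\Hess(V)$ spans the socle, $\tr_V(\psi)$ is a unit. Adding a general scalar to $\psi$ preserves this and makes $\psi$ invertible. Finally $\tr_V$ is $\Jac(V)$-linear, so we may divide $\psi$ by its trace.

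(d)$\Rightarrow$(a): This is the construction of \cite{CR}, with one adjunction twisted. Replace $\mathrm{coev}$ by $u=(\psi\star1)\circ\mathrm{coev}$, and compose the corresponding counit with $1\star\psi^{-1}$. We still have a two-sided adjunction, so $A=Q^\dagger\star Q$ is a Frobenius algebra, with multiplication $1\star\mathrm{ev}\star1$ and comultiplication $1\star u\star1$. By (\ref{loop}) we have $\mathrm{ev}\circ u=1$, so $A$ is separable. By the zigzag identities, the idempotent of $Q\star Q^\dagger$ that defines $Q\star_AQ^\dagger$ is $u\circ\mathrm{ev}$. Its image is $I_V$, and we can take $X=Q$, $X'=Q^\dagger$. \eop

Condition (b) shows that $\preceq$ is transitive. It also says that $V$ is a condensate of $W$ in the sense of \cite{GJF}.

If $Q$ in (c) is graded, then $A$ is a graded algebra. The last step of the proof also works with the homogeneous component of $u$ that splits $\mathrm{ev}$, although that component need not define a Frobenius structure. So in this case (\ref{modA}) also holds for graded factorisations and graded modules.

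\subsection{Known examples}

Orbifold equivalent potentials satisfy (d) with a scalar $\psi$. Among the simple singularities, equal central charge implies orbifold equivalence \cite{CR,CRCR}. The same is true among the fourteen exceptional unimodal singularities \cite{NRC,RW}.

Examples with different central charges come from renormalisation group flows. The flow defects between orbifolds of $y^b$ and $x^a$, for $a<b$, were constructed in \cite{BR}, and they realise the infrared theory by a projection in the ultraviolet one \cite{KR}.

The one-variable case can also be read off from (c). The elements that act trivially on all matrix factorisations of a reduced plane curve singularity form its conductor \cite{Es}, and $x^{a-2}$ lies in the conductor of $x^a-y^b$ exactly when $a>b$. Thus $x^a\preceq y^b$ if and only if $a\le b$.

\section{Some structural results on the boundary-bulk map}

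By Proposition 2.2, we have to decide whether some $\tau_Q(\psi)$ has a component along $1\otimes\Hess(W)$. The answer depends on the position of this element relative to the middle weight of the Jacobi ring.

In this section $f$ is any potential in an even number $N$ of variables. We rescale all weights so that the $z_i$ have integer weights $w_i>0$ and $f$ has even weight $d=2h$. A graded $Q$ then has weight $h$. The socle of $\Jac(f)$ has weight $2c$, where
\[
c=\sum_i(h-w_i)=h\,\hat c(f)\ .
\]
Let $\Ch(f)$ be the $\C$-span of the Chern characters of graded factorisations. It lies in the middle weight $c$.

\subsection{Weights up to the middle}

\st{Proposition 3.1} Let $\psi$ be a boson of a factorisation $Q$ of $f$, not necessarily graded. Then $\tau_Q(\psi)$ has no components of weight less than $c$, and its component of weight $c$ lies in $\Ch(f)$.

\pf Put $R=\C[z]/(f)$. Let $L$ be a finitely generated $R$-module with an endomorphism $\varphi$. A sufficiently high even syzygy of $L$ is the cokernel of a matrix factorisation $L^{\mathrm{st}}$, and $\varphi$ induces a boson of $L^{\mathrm{st}}$ \cite{Ei}. Both are unique up to homotopy equivalence. Write $\tau(L,\varphi)$ for the resulting value of (\ref{tau}). Every pair $(Q,\psi)$ arises in this way, from its cokernel.

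Now take a finitely generated $R[s]$-module which is flat over $\C[s]$, together with an endomorphism. The same construction can be carried out over $\C[z,s]$. By flatness, the resolutions involved specialise to resolutions of the fibres $L_s$. Hence
\begin{equation}\label{poly}
\tau(L_s,\varphi_s)\in\Jac(f)\ \text{ is a polynomial function of } s\in\C\ .
\end{equation}

We use this twice. Let $(L,\varphi)$ be the cokernel of $(Q,\psi)$. The filtration $F_jL=R_{\ge j}L$, $j\in\Z$, is preserved by $\varphi$. Let $z_i$ act on the Rees module $\bigoplus_jF_jL\,s^{-j}$ by $s^{-w_i}z_i$. This module is finitely generated over $R[s]$ and flat over $\C[s]$. Its fibre at $0$ is $\mathrm{gr}\,L$. Its fibre at $s\ne0$ is the cokernel of $s^{-h}Q(s^{w}z)$, with boson $\psi(s^wz)$, where $s^wz=(s^{w_i}z_i)_i$. If $\tau_j$ denotes the weight $j$ component of $\tau_Q(\psi)$, then (\ref{tau}) gives
\[
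\tau(L_s,\varphi_s)=\sum_js^{\,j-c}\,\tau_j\qquad(s\neq0)\ .
\]
By (\ref{poly}), $\tau_j=0$ for $j<c$, and $\tau_c=\tau(\mathrm{gr}\,L,\mathrm{gr}\,\varphi)$.

The endomorphism $\mathrm{gr}\,\varphi$ has weight zero, so it satisfies a polynomial equation over $\C$. Hence $\mathrm{gr}\,L$ has a finite filtration by invariant graded submodules such that $\mathrm{gr}\,\varphi$ acts on each subquotient $L_i$ by a scalar $\alpha_i$. The Rees module of this filtration has fibre $\mathrm{gr}\,L$ at every $s\neq0$, and fibre $\bigoplus_iL_i$ at $0$. By (\ref{poly}) again, $\tau_c=\sum_i\alpha_i\ch(L_i^{\mathrm{st}})$. Each $L_i^{\mathrm{st}}$ is graded. \eop

\st{Lemma 3.2} The residue pairing is non-degenerate on $\Ch(f)$.

\pf We use two known results. First, $\langle\ch(Q)\ch(Q')\rangle_f$ is the Euler pairing $\chi(Q,Q')\in\Z$, up to a fixed sign \cite{PV}. Second, the standard conjecture D holds for matrix factorisations of an isolated singularity in characteristic zero \cite{BW1}: a class in $K_0$ which lies in the kernel of $\chi$ has vanishing Chern character. (The statement in \cite{BW1} concerns periodic cyclic homology. It implies the one for Hochschild homology, since the latter is concentrated in one parity.)

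Choose a $\C$-basis $e_1,\ldots,e_r$ of $\Ch(f)$ consisting of Chern characters of graded factorisations. The Gram matrix has integer entries. If it were singular, some non-zero integer combination $e$ of the $e_i$ would be orthogonal to $\Ch(f)$. Weight $c$ pairs only with weight $c$, so by Proposition 3.1, $e$ would be orthogonal to every $\tau_Q(\psi)$. Conjecture D would then give $e=0$, a contradiction. \eop

\subsection{Bosons from K-theory}

Above the middle weight we need an existence theorem. Its proof rests on the relation between the K-theory of twisted endomorphisms and Hochschild homology, known for connective rings from \cite{Go2,DM}. Categories of matrix factorisations need not be connective, so we isolate a property that survives localisation.

In this subsection dg categories are small and $\Z$-graded, with cohomological grading. They are regarded as $\Q$-linear, and \emph{all Hochschild complexes are formed over $\Q$}. To \textsl{generate} a category means to generate it as a thick subcategory.

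Let $E$ be the fibre of the Goodwillie-Jones Chern character $K(-)_\Q\to\HN(-)$, from non-connective K-theory to negative cyclic homology. We use the following form of Goodwillie's theorem \cite{Go2}; see \cite{LT}.
\begin{itemize}
\item $E$ is Morita invariant, and it takes localisation sequences to fibre sequences.
\item $E(\Lambda)\simeq E(H^0\Lambda)$ for a dg algebra $\Lambda$ with $H^{>0}\Lambda=0$.
\item $E(\Lambda)\simeq E(\Lambda/I)$ for a nilpotent ideal $I$ in an ordinary algebra $\Lambda$.
\end{itemize}

Let $\sigma$ be an automorphism of a dg category $\cC$, and let $M$ be the bimodule $M(P,P')=\cC(P,\sigma P')$. We define two dg categories with the same objects as $\cC$ by
\[
\cC[s](P,P')=\bigoplus_{\nu\ge0}\cC(P,\sigma^\nu P')\ ,\qquad
\cC[\epsilon](P,P')=\cC(P,P')\oplus M(P,P')[-1]\ .
\]
The first is a twisted polynomial extension, the second a square-zero extension. Call $(\cC,\sigma)$ \textsl{convergent} if $E(\cC)\to E(\cC[s])$ is an equivalence.

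The powers of $\sigma$ make $\Perf(\cC)$ a module over the rigid tensor category $\Perf(B\Gm)$, and $\cC[s]$ is Morita equivalent to its tensor product with $\Perf(\mathbb A^1/\Gm)$. Tensor products over a rigid category preserve localisation sequences in either variable. So \emph{if two terms of a $\sigma$-equivariant localisation sequence are convergent, then so is the third}.

\st{Lemma 3.3} Suppose that $\cC$ is generated by a set $\cG$ of objects such that, for all $P,P'\in\cG$,
\[
H^j\cC(P,\sigma^\nu P')=0\quad\text{for } j>0,\ \nu\ge0\ ,\qquad
H^0\cC(P,\sigma^\nu P')=0\quad\text{for }\nu\gg0\ .
\]
Then $(\cC,\sigma)$ is convergent.

\pf The set $\cG$ also generates $\cC[s]$. For a finite subset of $\cG$, let $\Lambda_0$ and $\Lambda$ be the endomorphism algebras of its direct sum in $\cC$ and in $\cC[s]$. Neither has positive cohomology, and $H^0\Lambda\to H^0\Lambda_0$ is onto with nilpotent kernel. Thus $E(\Lambda_0)\simeq E(\Lambda)$.

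It remains to pass to the union of all finite subsets. K-theory commutes with filtered colimits. The Hochschild complex of $\cC[s]$ relative to $\cC$ is the part of positive degree in $\nu$. The Euler derivation acts invertibly on this part, and by zero on periodic cyclic homology \cite{Go1}. So the relative periodic homology vanishes, and the relative $\HN$ is a shift of the relative cyclic homology. The same holds for any full subcategory. Cyclic homology commutes with filtered colimits, and the claim follows. \eop

For $P\in\Perf(\cC)$ and $\psi\in H^0\Hom(P,\sigma P)$, write $[P,\psi]\in\HH_0(\cC;M)$ for the class of $\psi$, regarded as a Hochschild chain of length zero.

\st{Lemma 3.4} If $(\cC,\sigma)$ is convergent, the classes $[P,\psi]$ span $\HH_0(\cC;M)$ over $\Q$.

\pf We first show that $E(\cC)\simeq E(\cC[\epsilon])$, by the usual argument for the fundamental theorem of K-theory. Tensor $\cC$ with the localisation sequence
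\[
\Perf_{\{\infty\}}(\mathbb P^1/\Gm)\longrightarrow\Perf(\mathbb P^1/\Gm)\longrightarrow\Perf(\mathbb A^1/\Gm)\ .
\]
The first term is generated by the twists of $\mathcal O_\infty$. The tangent space $\mathrm{Ext}^1(\mathcal O_\infty,\mathcal O_\infty)$ has the same weight as the coordinate function on $\mathbb A^1$. So the outer terms become $\cC[\epsilon]$ and $\cC[s]$. By the semi-orthogonal decomposition of $\mathbb P^1$, the objects $\mathcal O_\infty$ and $\mathcal O$ identify $E$ of the middle term with $E(\cC)\oplus E(\cC)$. Thus the split sequence $E(\cC)\to E(\cC)\oplus E(\cC)\to E(\cC)$ maps to our fibre sequence. The map is an equivalence on the second and third terms, hence on the first.

Now let $\gamma$ be a Hochschild $0$-cycle with coefficients in $M$. We view it as a $(-1)$-cycle of $\cC[\epsilon]$ in the normalised complex, and apply Connes' operator $B$. The $0$-chain $B\gamma$ is killed by the Hochschild differential, by $B$, and by the projection $\pi:\cC[\epsilon]\to\cC$. So it defines a relative class in $\HN_0$. Since $E(\cC[\epsilon])\simeq E(\cC)$, this class comes from $K_0(\cC[\epsilon])_\Q$. In $\HH_0(\cC[\epsilon])$, therefore, $B\gamma$ is a rational combination of classes $[\tilde P,1]$ of perfect modules $\tilde P$.

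The projection $e:\cC[\epsilon]\to M[-1]$ is a derivation. It thus defines a morphism $\cC[\epsilon]\to M$ in the derived category of $\cC[\epsilon]$-bimodules. Together with $\pi$, this induces a map $\iota:\HH_0(\cC[\epsilon])\to\HH_0(\cC;M)$. On chains it is the cap product
\[
a_0[a_1|\cdots|a_p]\ \longmapsto\ \pm\,\pi(a_0)e(a_1)\,[\pi a_2|\cdots|\pi a_p]\ .
\]
Of the cyclic permutations in $B\gamma$, only the one with the $M$-entry in the first slot survives. Hence $\iota(B\gamma)=\gamma$, up to an overall sign. On the other hand, by Morita invariance the bimodule morphism extends to perfect modules. It takes $1_{\tilde P}$ to some $\psi\in H^0M(\pi\tilde P,\pi\tilde P)$, and then $\iota[\tilde P,1]=[\pi\tilde P,\psi]$. \eop

\subsection{Weights above the middle}

Let $k\subset\C$ be a finitely generated field containing the coefficients of $f$, and put $S=k[z]$. The $\Z$-graded factorisations of $f$ over $S$ form a dg category, in which
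\[
\Hom^j(P,P')=\{\,S\text{-linear maps of parity } j \text{ and weight } jh\,\}\ .
\]
The weight shift $(a)$ is an automorphism, and $(d)\cong[2]$. The space $H^0\Hom(P,P(a))$ consists of the bosons of weight $a$.

We will use Koszul factorisations. Let $g_1,\ldots,g_r$ be a regular sequence in a ring $S'$. An expression $\sum_ig_ig_i'$ is factorised by the operator $\sum_i(g_i\theta_i^*+g_i'\theta_i)$ on $K=S'\otimes\bigwedge(\theta_1,\ldots,\theta_r)$. For every other factorisation $P$, the map
\begin{equation}\label{stab}
\Hom(P,K)\longrightarrow\Hom_{S'}\big(P,\,S'/(g_1,\ldots,g_r)\big)
\end{equation}
is a quasi-isomorphism \cite{Dy}. Up to isomorphism, $K$ thus depends only on the module $S'/(g_1,\ldots,g_r)$, and we say that it \textsl{stabilises} this module.

Let $G$ stabilise $k=S/(z)$, and let $\cC$ be the full dg subcategory on the objects $G(l)$, $l\in\Z$.

\st{Proposition 3.5} For every integer $a>0$, the pair $(\cC,(a))$ is convergent.

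\pf We pass to the coordinate ring of the weighted blow-up of the origin. Give $\tilde S=k[z,t]$ the $\Z^2$-grading
\[
\deg z_i=(w_i,0)\ ,\qquad\deg t=(-1,1)\ .
\]
Then $t^df$ has degree $(0,d)$. We consider bigraded factorisations of $t^df$, with differential of degree $(0,h)$. Here $\Hom^j$ consists of the maps of parity $j$ and degree $(0,jh)$. Let $\sigma$ be the shift $(0,a)$.

Let $\mathcal D$ be a full subcategory closed under degree shifts, and let $g\in\tilde S$ be homogeneous. Write $\mathcal D[g^{-1}]$ for the category obtained by inverting $g$, and $\mathcal D/g$ for the category of cones of $g$ on objects of $\mathcal D$. Up to Morita equivalence, we have the $\sigma$-equivariant localisation sequence
\begin{equation}\label{loc}
\mathcal D/g\longrightarrow\mathcal D\longrightarrow\mathcal D[g^{-1}]\ .
\end{equation}

Let $K$ stabilise $\tilde S/(t)$ and let $\tilde G$ stabilise $\tilde S/(z)=k[t]$. Let $\cA$ and $\cB$ consist of all degree shifts of $K$ and of $\tilde G$, respectively. Two observations relate them to $\cC$:
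\begin{itemize}
\item[(i)] $\cB[t^{-1}]$ is equivalent to $\cC$, and $\sigma$ corresponds to $(a)$. Indeed, the part of $\tilde S[t^{-1}]$ of first degree zero is the polynomial ring in the $z_i'=t^{w_i}z_i$, of degree $(0,w_i)$, and $t^df=f(z')$.
\item[(ii)] $\cB/t$ is Morita equivalent to $\cA/z_1/\cdots/z_N$. Both consist of the shifts of a Koszul factorisation that stabilises $\tilde S/(z,t)$.
\end{itemize}
We show below that $\cB$ is convergent, and that $\cA[z_I^{-1}]$ is convergent for every $I\subset\{1,\ldots,N\}$, where $z_I=\prod_{i\in I}z_i$. Applying (\ref{loc}) to $z_1,\ldots,z_N$ in turn then shows that $\cA/z_1/\cdots/z_N$ is convergent. By (ii), so is $\cB/t$. The sequence (\ref{loc}) for $t$, together with (i), gives the proposition.

\smallskip
\emph{The categories $\cA[z_I^{-1}]$.} Put $O=k[z][z_I^{-1}]$. For $1\le q\le d$, the module
\[
L_q=t^{-q}O[t]\,/\,O[t]
\]
is killed by $t^df$ and lives in second degrees $-q,\ldots,-1$. It is stabilised by the rank one factorisation $K_q=(t^q,\,t^{d-q}f)$. The even generator of $K_q$ has second degree $-q$, and the odd one has second degree $-h$.

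Take $\cG=\{K_q(i,0):1\le q\le d,\ i\in\Z\}$. With $L_0=0$, the quotient $L_q/L_{q-1}$ is a copy of $O$ in second degree $-q$. Since $(0,d)\cong[2]$, the set $\cG$ generates the same thick subcategory as the shifts of $K$.

By (\ref{stab}), $H^j\Hom(K_q(i,0),\sigma^\nu K_{q'}(i',0))$ is computed from maps $K_q\to L_{q'}$ of parity $j$ which raise the second degree by $jh+\nu a$. Such a map is determined by the image of one generator. That image has second degree
\[
jh+\nu a-q\quad(j\text{ even})\ ,\qquad jh+\nu a-h\quad(j\text{ odd})\ .
\]
This number is non-negative if $j>0$ and $\nu\ge0$, and also if $j=0$ and $\nu a\ge d$. In those cases the map is zero, and Lemma 3.3 applies.

\smallskip
\emph{The category $\cB$.} The generator $\theta_i$ of $\tilde G$ has degree $(w_i,-h)$. The maps $\tilde G\to k[t]$ have a $k$-basis $\theta_J\mapsto t^p$, with $J\subset\{1,\ldots,N\}$ and $p\ge0$. Such a map has parity $|J|$ and degree $(-p-w_J,\ p+|J|h)$, where $w_J=\sum_{i\in J}w_i$. Let $0\le l,l'<d$ and $\nu\geq0$. If $H^j\Hom(\tilde G(i,l),\sigma^\nu\tilde G(i',l'))\ne0$, then (\ref{stab}) provides $J$ and $p$ with
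\[
i-i'=p+w_J\ ,\qquad(j-|J|)\,h=p+l-l'-\nu a\ ,\qquad j\equiv|J|\ \ (\mathrm{mod}\ 2)\ .
\]
In particular $i\ge i'$. If $i=i'$, then $j$ is even and $jh=l-l'-\nu a<2h$. So $j\le0$, and $j<0$ once $\nu a\ge d$. If $i>i'$, then $j<|J|+p+2\le3(i-i')$. Hence the generating set
\[
\cG=\{\,\tilde G(i,l)[-3i]\ :\ i\in\Z,\ 0\le l<d\,\}
\]
satisfies the hypotheses of Lemma 3.3. \eop

Goodwillie's theorem requires Hochschild homology over $\Q$ rather than over $k$, and this is where the coefficients of $f$ enter. The same effect is familiar from the deformation theory of algebraic cycles \cite{GG,BEK}. Let $\mathfrak d_f\subset\Jac(f)$ be the homogeneous ideal generated by all $\delta f$, where $\delta$ runs through the derivations of $\C$.

\st{Proposition 3.6} Let $\phi\in\Jac(f)$ be homogeneous of weight less than $c$, and suppose that $\phi\notin\mathfrak d_f$. Then there is a graded factorisation of $f$ on which multiplication by $\phi$ is not null-homotopic.

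\pf Enlarge $k$ so that $\phi$ is defined over it. We work over $k$; the conclusion is preserved by extension of scalars. Let $\phi$ have weight $c-a$, with $a>0$.

\smallskip
\emph{Step 1: a Hochschild class not killed by $\phi$.} Derivations of $k$ extend to $\C$, so $\phi$ is not in the ideal generated by the $\delta f$ with $\delta\in\mathrm{Der}(k)$. Under the residue pairing, the orthogonal complement of an ideal is its annihilator. So there is a $g\in\Jac(f)$ of weight $c+a$ with
\begin{equation}\label{g}
\phi\,g\neq0\ ,\qquad \delta f\cdot g=0\quad\text{for all }\delta\in\mathrm{Der}(k)\ .
\end{equation}

Let $\mathrm{mf}(f)$ be the $\Z_2$-graded dg category of all factorisations of $f$ over $S$. Its Hochschild homology over $\Q$ is
\begin{equation}\label{hkr}
\HH(\mathrm{mf}(f))\;\cong\;H\big(\Omega^\bullet_{S/\Q},\ df\wedge\big)\ .
\end{equation}
This is the Hochschild-Kostant-Rosenberg theorem for matrix factorisations \cite{PP,Pr}; see also \cite[section 3]{BW2}. It holds for a smooth algebra over a field of characteristic zero, and a function that vanishes on its critical locus. We apply it to $k_0[z]$, for smooth $\Q$-algebras $k_0$ with fraction field $k$, and pass to the union.

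The isomorphism (\ref{hkr}) is induced by a generalised trace, followed by the usual map from Hochschild chains to forms. It is therefore $S$-linear. It also preserves weights, if we subtract $ph$ from the weight of a chain $a_0[a_1|\cdots|a_p]$ and from that of a $p$-form.

The $\partial_if$ form a regular sequence. Hence the complex in (\ref{hkr}) projects quasi-isomorphically onto
\[
\Omega^\bullet_{k/\Q}\otimes_k\Jac(f)\,dz_1\cdots dz_N\ ,
\]
whose differential is multiplication by the derivative of $f$ along its coefficients. By (\ref{g}), $g\,dz_1\cdots dz_N$ is a cycle. Its product with $\phi$ is non-zero in homology, because no boundary has a component in $\Omega^0_{k/\Q}$. The cycle is even, and its weight is $(c+a)+\sum_i(w_i-h)=a$. We obtain an even class $\gamma\in\HH(\mathrm{mf}(f))$ of weight $a$ with $\phi\gamma\ne0$.

\smallskip
\emph{Step 2: a lift to the graded category.} Let $M$ be the $\cC$-bimodule attached to $\sigma=(a)$. We claim that $\gamma$ lies in the image of the forgetful map $\HH_0(\cC;M)\to\HH(\mathrm{mf}(f))$.

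Since $G$ generates $\mathrm{mf}(f)$ \cite{Dy}, we can represent $\gamma$ by a cycle of the algebra $\End(G)$. A homogeneous element of this algebra, of parity $j$ and weight $v$, defines a morphism $G(l)\to G(l')$ in $\cC$ whenever $l'-l\equiv v-jh$ mod $d$. Consider a chain $a_0[a_1|\cdots|a_p]$ with homogeneous entries, of parity $j$ and weight $a+jh$ for some $j\in\Z$. Choose $l\in\{0,\ldots,d-1\}$ and let $a_p$ start at $G(l)$. This turns $a_p,\ldots,a_1$ into a unique composable sequence of morphisms among $G(0),\ldots,G(d-1)$. By the condition on the weight, $a_0$ becomes a morphism from the last of these objects to $G(l+a)$. So we have a chain of $\cC$ with coefficients in $M$, of cohomological degree $j$.

The sum of these lifts over all $l$ commutes with the Hochschild differential, since the cyclic face only permutes the summands. Followed by the forgetful map, it gives multiplication by $d$. This proves the claim.

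\smallskip
\emph{Step 3.} By Proposition 3.5 and Lemma 3.4, $\gamma$ is a rational combination of classes $[P,\psi]$. Each $P$ is a summand of a graded factorisation. Extending $\psi$ by zero, we may assume that $P$ is itself a graded factorisation. Since $\phi\gamma\neq0$, one of the classes $[P,\phi\psi]$ is non-zero. For this $P$, multiplication by $\phi$ is not null-homotopic. \eop

\section{The criterion, and some concrete results}

\subsection{Generalised orbifolds among potentials}

We return to potentials $V(x)$ and $W(y)$ of weight 2, with an even total number of variables.

\st{Theorem 4.1} If $V\preceq W$, then $\hat c(V)\le\hat c(W)$ and there is a linear map $\lambda:\Jac(W)\to\Jac(V)$ satisfying (\ref{lam}). Moreover:
\begin{itemize}
\item[(1)] If $\hat c(V)<\hat c(W)$ and such a $\lambda$ exists, then $V\preceq W$, and the defect $Q$ in Proposition 2.2 can be taken to be graded.
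\item[(2)] If $\hat c(V)=\hat c(W)$, then $V\preceq W$ if and only if $V\oeq W$.
\end{itemize}
In particular, if the coefficients of $V$ are algebraic numbers, then
\begin{equation}\label{main}
V\preceq W\quad\Longleftrightarrow\quad\hat c(V)<\hat c(W)\ \ \text{or}\ \ V\oeq W\ .
\end{equation}

\pf Put $f=V-W$. The middle weight of $\Jac(f)$ is $\hat c(V)+\hat c(W)$.

Suppose that $V\preceq W$, and take $Q$ and $\psi$ as in Proposition 2.2 (d). By (\ref{qtr}), $\tau_Q(\psi)$ has a non-zero component along $1\otimes\Hess(W)$, which has weight $2\hat c(W)$. Proposition 3.1 gives $\hat c(V)\le\hat c(W)$. Next, applying a derivation $\delta$ to $Q^2=f$ gives
\[
\delta V-\delta W=Q\,\delta Q+\delta Q\,Q\ .
\]
(For differentiable families of defects, this identity is used in \cite[section 5]{RW}.) So $\delta V$ and $\delta W$ act in the same way on the bosons of $Q$. Since $\tr_V$ is $\Jac(V)$-linear, the map $\lambda(g)=\tr_V(g\psi)$ satisfies (\ref{lam}).

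\smallskip
(1) Consider the functional $v\otimes g\mapsto\langle v\,\lambda(g)\rangle_V$ on $\Jac(f)$. By (\ref{lam}), it vanishes on $\mathfrak d_f$ but not on $\Hess(V)\otimes1$. So $\Hess(V)\notin\mathfrak d_f$. Its weight $2\hat c(V)$ is below the middle. Proposition 3.6 now provides a graded defect satisfying Proposition 2.2 (c).

\smallskip
(2) We saw in subsection 2.2 that $V\oeq W$ implies $V\preceq W$. Conversely, let $V\preceq W$ with equal central charges. Then $1\otimes\Hess(W)$ has middle weight. By Proposition 3.1, there is a graded defect $Q_1$ whose quantum dimension $\tr_V(1)$ is non-zero.

For the other quantum dimension we adapt Jannsen's semisimplicity argument \cite{Ja}. A graded defect $Q$ acts on bulk fields by
\[
D_Q:\Jac(W)\to\Jac(V)\ ,\qquad g\mapsto\pm\langle g\,\ch(Q)\rangle_W\ .
\]
These maps preserve weights, as the central charges agree. Up to sign, they are compatible with fusion and identity defects act as identities \cite{CM}. So the graded defects between any two of $V,W$ span a subalgebra
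\[
\mathfrak E\subset\End\big(\Jac(V)\oplus\Jac(W)\big)\ .
\]
Its four blocks are the spaces $\Ch$ of the four differences of potentials. We have $\Ch(-f)=\Ch(f)$, as one sees by replacing $Q$ with $\sqrt{-1}\,Q$. The ordinary trace of $D_{Q'}D_Q$ is, up to sign, the residue pairing of $\ch(Q')$ and $\ch(Q)$. By Lemma 3.2, the trace form of $\mathfrak E$ is therefore non-degenerate. The radical of $\mathfrak E$ lies in the kernel of this form, so $\mathfrak E$ is semisimple.

Now let $\mathfrak E$ act on the weight zero part $\C1_V\oplus\C1_W$. Its image contains the diagonal matrices, and $Q_1$ contributes one off-diagonal entry. The algebra of triangular matrices is not semisimple, so the other off-diagonal entry occurs as well. This means that some graded factorisation $Q_2$ of $f$ has $\tr_W(1)\neq0$. Quantum dimensions are additive, so one of $Q_1$, $Q_2$, $Q_1\oplus Q_2$ is an orbifold equivalence.

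\smallskip
Finally, if $V$ has algebraic coefficients, then $\delta V=0$ for all $\delta$. Since $\delta W$ has no constant term, $\lambda(g)=g(0)$ satisfies (\ref{lam}). This proves (\ref{main}). \eop

Condition (\ref{lam}) is a finite system of linear equations: it suffices to test the partial derivatives along a transcendence basis of the field generated by the coefficients. The theorem also characterises orbifold equivalence without reference to gradings or quantum dimensions:
\[
V\oeq W\quad\Longleftrightarrow\quad V\preceq W\ \ \text{and}\ \ W\preceq V\ .
\]

Belyi's theorem \cite{Be} says that a complex curve can be defined over $\overline\Q$ exactly when it covers the sphere with at most three branch points. For potentials, Fermat polynomials take the place of the sphere.

\st{Corollary 4.2}
\begin{itemize}
\item[(1)] Suppose that $V\preceq W$, and that $W$ has coefficients in an algebraically closed subfield $F\subset\C$. Then, after a weight-preserving change of variables, so does $V$.
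\item[(2)] A potential $V(x_1,\ldots,x_n)$ is a generalised orbifold of a Fermat potential if and only if it has algebraic coefficients after such a change of variables. In that case
\[
V\preceq y_1^p+\cdots+y_n^p\qquad\text{for every integer } p\ge2 \text{ with }\ n(1-2/p)>\hat c(V)\ .
\]
\end{itemize}

\pf (1) Let $\delta$ vanish on $F$. Then (\ref{lam}) gives $\delta V=\lambda(\delta W)=0$ in $\Jac(V)$. So $\delta V=\sum_iv_i\,\partial_iV$, with $v_i$ of weight $|x_i|$. In other words, $\delta V$ is tangent to the orbit of $V$ under the connected algebraic group $\Gamma$ of weight-preserving changes of variables.

Let $Z$ be the smallest subvariety of the space of weight 2 polynomials that is defined over $F$ and contains $V$. Then $V$ is an $F$-generic point of $Z$, and the $\delta V$ make up the tangent space $T_VZ$. Let $Y$ be the closure of $\Gamma Z$. By generic smoothness and equivariance, the action map $\Gamma\times Z\to Y$ has rank $\dim Y$ at $(1,V)$. Since $T_VZ$ is tangent to the orbit, $\dim Y=\dim\Gamma V$. So the orbit is open in the irreducible variety $Y$. As $Y$ is defined over $F$, the orbit contains an $F$-point.

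(2) follows from (1) and (\ref{main}). Note that $\hat c(V)<n$, so all large $p$ qualify. \eop

Here are some special cases.
\begin{itemize}
\item[(a)] Among the simple singularities, and also among the fourteen exceptional unimodal ones, $V\preceq W$ holds if and only if $\hat c(V)\le\hat c(W)$. The pairs with equal central charge are those of \cite{CR,CRCR,NRC,RW}; all others are decided by (\ref{main}).
\item[(b)] Let $V_\mu=x_1^3+x_2^3+x_3^3+\mu x_1x_2x_3$ with $\mu^3\ne-27$, so that $\hat c=1$. It is a generalised orbifold of the singularity $E_{12}$, given by $y_1^3+y_2^7+y_3^2$ with $\hat c=\frac{22}{21}$, if and only if $\mu$ is algebraic. Indeed, $\delta V_\mu=\delta\mu\cdot x_1x_2x_3$, and $x_1x_2x_3$ spans the socle of $\Jac(V_\mu)$.
\item[(c)] For the same reason, $V_\mu$ is not orbifold equivalent to $V_0$ if $\mu$ is transcendental, although the central charges agree.
\item[(d)] Every non-singular quintic in five variables with algebraic coefficients is a generalised orbifold of $y_1^9+y_2^9+y_3^9+y_4^9+y_5^2$, since $3<\frac{28}{9}$.
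\end{itemize}

\subsection{Beyond potentials}

The orbifold of a Landau-Ginzburg model need not be described by a potential. We now show that every smooth and proper dg category defined over a number field occurs. This includes the derived categories of all smooth projective varieties over $\overline\Q$, and of all finite-dimensional $\overline\Q$-algebras of finite global dimension. The proof is independent of section 3. Its main idea is that of \cite{PW,DM}: over $\Q$, Hochschild homology can be computed without using the linear structure of a category.

\st{Theorem 4.3} Let $\Lambda$ be a smooth and proper dg algebra over a number field $F\subset\C$. Let $\mathcal F_r$ be the dg category of $\Z$-graded matrix factorisations of $y_1^3+\cdots+y_r^3$. For all large $r$ there are dg functors
\[
\Phi:\Perf(\Lambda\otimes_F\C)\to\mathcal F_r\ ,\qquad\Psi:\mathcal F_r\to\Perf(\Lambda\otimes_F\C)
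\]
such that the identity is a direct summand of $\Psi\Phi$. Consequently, on homotopy categories, $\Perf(\Lambda\otimes_F\C)$ is equivalent to the category of modules over a separable monad on $\mathcal F_r$.

\pf Dg functors are understood in the derived sense. The algebra $\Lambda$ is also smooth and proper over $\Q$, and $\Lambda\otimes_F\C$ is a direct factor of $\Lambda\otimes_\Q\C$. So we may assume $F=\Q$ and extend scalars at the end. Regard $\cT=\Perf(\Lambda)$ as a stable $\infty$-category, with morphism complexes $\hom$ and mapping spaces $\mathrm{Map}$.

For a poset $\Pi$ and a diagram $D:\Pi\to\cT$, composition defines a map of bimodules
\begin{equation}\label{coend}
\hom(D(-),X')\otimes^{\mathbf L}_{\Q\Pi}\hom(X,D(-))\longrightarrow\hom(X,X')\ .
\end{equation}
Every small $\infty$-category is a localisation of a poset \cite{BK}. Let $D$ be such a localisation functor for $\cT$. We claim that (\ref{coend}) is then an equivalence.

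Restriction along a localisation is fully faithful on functor categories. So the left-hand side is the coend over the $\infty$-category $\cT$ itself. The rational homology of a spectrum is its rationalisation, and hence
\[
\hom(X,-)\ \simeq\ \mathop{\mathrm{colim}}_p\ \tilde C_*\big(\mathrm{Map}(X[-p],-);\Q\big)[-p]\ .
\]
By the Yoneda lemma, the coend of the $p$-th term against $\hom(-,X')$ is $\hom(X[-p],X')[-p]$. The base point does not contribute, since $\hom(0,X')=0$. Each of these complexes maps isomorphically to $\hom(X,X')$, which proves the claim.

The left-hand side of (\ref{coend}) is the filtered colimit of the corresponding bimodules for the finite subposets of $\Pi$. The diagonal bimodule is compact, because $\Lambda$ is smooth. So it is a direct summand of the bimodule for one finite subposet $\Pi_0$. That bimodule represents the composite
\[
\cT\xrightarrow{\ \hom(D(-),\,\cdot\,)\ }\Perf(\Q\Pi_0)\xrightarrow{\ \cdot\,\otimes^{\mathbf L}_{\Q\Pi_0}D\ }\cT\ .
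\]
The first functor takes perfect values because $\Lambda$ is proper and the incidence algebra $\Q\Pi_0$ has finite global dimension.

For $r\ge|\Pi_0|$, the poset $\Pi_0$ is a full subposet of the cube $\{0<1\}^r$. Kan extension to the cube followed by restriction is the identity. The incidence algebra of the cube is the $r$-th tensor power of the path algebra of the $A_2$ quiver. Over $\C$, its derived category is the category of factorisations of $\sum_iy_i^3$ graded by the group $\mathbb L=\Z^r/(3e_i-3e_j)$ \cite{FU}. The map $\mathbb L\to\Z$, $e_i\mapsto1$, has finite kernel. Coarsening the grading along this map and then applying the adjoint functor gives the sum of the shifts by all elements of the kernel, one of which is the identity. Composing all these functors yields $\Phi$ and $\Psi$.

Both categories are smooth and proper, so $\Phi$ has a left adjoint. Since the identity is a summand of $\Psi\Phi$, the maps $\Hom(X,X')\to\Hom(\Phi X,\Phi X')$ have a natural retraction. Equivalently, the counit of the adjunction has a natural section. Such an adjunction between idempotent complete additive categories is monadic, with a separable monad \cite{BDS}. \eop

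\section{Open problems}

Theorem 4.1 shows that the only generalised orbifolds between potentials that are not decided by linear algebra are the orbifold equivalences themselves. Those depend on the space $\Ch(V-W)$. For homogeneous potentials, the expected description of this space is equivalent to the Hodge conjecture for the projective hypersurface $V=W$ \cite{BW2}. Our existence proof needs $a>0$ in Proposition 3.5 and says nothing about the middle weight.

The proof gives no estimate for the rank of the defect $Q$. For a given pair one can adapt the search of \cite{RW}, looking for $Q$ together with a boson of weight $\hat c(W)-\hat c(V)$ and non-zero quantum trace. Under the hypotheses of Theorem 4.1 (1), this search terminates. It would be interesting to know how the smallest rank in example (b) depends on the height of $\mu$; this rank is an analogue of the Belyi degree of a curve.

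Finally, the Frobenius algebras constructed here are not claimed to be symmetric. They recover the boundary conditions and defects of the $V$-model from the $W$-model, but we do not obtain the formulas for correlators on oriented worldsheets that symmetric algebras provide. The inequality in (\ref{main}) points in the same direction as the $c$-theorem. One would like to know which of these orbifolds arise from renormalisation group flows, as those of \cite{BR,KR} do.

\end{document}
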